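# Multi-loop QED and QCD self-energies in four dimensions through the loop-tree duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The loop-tree duality (LTD) turns a self-energy into an integral over loop three-momenta. At one loop, the effect of dimensional regularization can be kept in four dimensions through logarithmic terms in the integrand. We determine, at every loop order, when this remains possible. A weight on the physical three-momenta reproduces dimensional regularization if and only if the trivalent skeleton of the diagram has neither the cube nor the Wagner graph as a minor. We give this weight explicitly, to all orders in $\epsilon$. It follows that all poles and finite parts of the QED and QCD self-energies through four loops, for arbitrary masses and gauge parameter, are absolutely convergent integrals over three-momenta. No integral has to be computed in $d$ dimensions. For the excluded skeletons, which start at five loops, no function or tempered distribution reproduces even the first order in $\epsilon$.

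## 1. Introduction

Perturbative calculations in gauge theories are usually carried out in dimensional regularization (DREG), with $d=4-2\epsilon$, whereas numerical integration in momentum space needs an integer dimension. The usual compromise is to subtract local counter-terms, integrate the remainder in four dimensions, and add back the counter-terms integrated in $d$ dimensions. The last step fixes the renormalization scheme. It requires terms of positive order in $\epsilon$, because these multiply the poles.

The LTD [1–5] removes the energy components of the loop momenta and is a natural setting for four-dimensional methods [6]. Ramírez-Uribe, Hernández-Pinto and Rodrigo [7] applied it to the massless one-loop self-energies of QED and QCD. They split the energy integral at a cut $\omega$ and found a four-dimensional integrand below the cut. The region above it, which contains the ultraviolet (UV) pole, was integrated in $d$ dimensions. Local UV counter-terms were later built at two loops [8], and for families of diagrams with up to three loops [9]. Capatti, Hirschi and Ruijl [10] gave an all-order construction, whose remaining analytic input is a set of dimensionally regularized vacuum integrals. Integrated counter-terms also enter the recent constructions of Refs. [11,12].

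In this paper we ask when DREG itself can be written as a weight on the physical LTD measure, and we answer the question for all trivalent topologies. The answer extends the four-dimensional representation of Ref. [7] to the whole integration domain, to all orders in $\epsilon$, to all diagrams through four loops, and to infinite families beyond. Through four loops it also removes the need for the analytic input of Ref. [10].

Several ingredients are known. Up to three loops the weight is a Gram determinant, as in the Baikov representation [13]. The gluing of Gram measures is familiar from statistics [14] and from work on complete monotonicity of graph polynomials [15,16]. The planar dual of the cube is one of the obstructions of Belk and Connelly [17] to realizing distances in three dimensions. The reduction to finite integrals is taken from Refs. [18–20]. To our knowledge, the non-planar four-loop weight, the exclusion of arbitrary distributions at order $\epsilon$, and the resulting classification are new.

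## 2. Review of the loop-tree duality

Consider a one-particle irreducible self-energy diagram with $L$ loops in the frame $p=(p_0,\mathbf 0)$. Let $Q^2=-p^2$, with $Q^2>0$ until stated otherwise. The three-momentum $\mathbf q_e$ of each line is a linear combination of $\boldsymbol\ell_1,\dots,\boldsymbol\ell_L$. We write

$$
x_e=\mathbf q_e^2,\qquad E_e=\sqrt{x_e+m_e^2},\qquad 
\langle\,\bullet\,\rangle=\int\prod_{i=1}^L\frac{d^3\boldsymbol\ell_i}{(2\pi)^3}\;\bullet\ .
$$

For integer powers $\nu_e\ge1$, the dual integrand in Euclidean signature is

$$
f_\nu=\int\prod_{i=1}^L\frac{d\ell_{i,0}}{2\pi}\,\prod_e\frac1{(q_{e,0}^2+E_e^2)^{\nu_e}}\ . \tag{1}
$$

The LTD evaluates Eq. (1) by residues, as a rational function of $Q^2$ and the on-shell energies $E_e$ [1–5].

Let $\mathcal U$ and $\mathcal F=Q^2\mathcal V+\mathcal U\sum_e\alpha_em_e^2$ be the Symanzik polynomials. Set $[d\alpha]=\prod_e\alpha_e^{\nu_e-1}d\alpha_e/\Gamma(\nu_e)$ and $\bar\mu^2=e^{\gamma_E}\mu^2$. The dual integrand and the $d$-dimensional integral, in $\overline{\rm MS}$ normalization, are

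$$
f_\nu=(4\pi)^{-L/2}\int[d\alpha]\;\mathcal U^{-1/2}\,e^{-\mathcal F/\mathcal U-\sum_e\alpha_ex_e}, \tag{2}
$$

$$
I_\nu(\epsilon)=(4\pi)^{-2L}\bar\mu^{2L\epsilon}\int[d\alpha]\;\mathcal U^{-2+\epsilon}\,e^{-\mathcal F/\mathcal U}. \tag{3}
$$

The *skeleton* $\Gamma$ is obtained by removing the external legs and suppressing two-valent vertices. At one loop it is a circle. Otherwise we take it to be trivalent, so it is bridgeless and has $2L-2$ vertices. Quartic vertices are treated in Section 6.

We identify a symmetric matrix $A$ with the form $\sum_{ij}A_{ij}\,\boldsymbol\ell_i\cdot\boldsymbol\ell_j$, and denote by $S_\Gamma$ the linear span of the forms $x_e$. Then $\mathcal U=\det A$ for $A=\sum_e\alpha_ex_e$. We call $W_\epsilon(\boldsymbol\ell)$ a *weight* for $\Gamma$ if

$$
\big\langle W_\epsilon\,e^{-A}\big\rangle=(4\pi)^{-3L/2}\,\bar\mu^{2L\epsilon}\,(\det A)^{-3/2+\epsilon}
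\quad\text{for all positive definite }A\in S_\Gamma . \tag{4}
$$

For a positive weight, Eqs. (2)–(4) and Tonelli's theorem give

$$
I_\nu(\epsilon)=\langle W_\epsilon\,f_\nu\rangle \tag{5}
$$

for all masses and powers, the two sides being finite together.

Eq. (4) is also necessary. Suppose that a tempered distribution satisfies Eq. (5) for one set of positive masses and all sufficiently large $\nu_e$. Its value on $e^{-\sum\alpha_ex_e}$ is bounded by powers of $\alpha_e$ and $1/\alpha_e$, so for large $\nu_e$ it can be taken inside Eq. (2). The difference between the two sides of Eq. (5) is then a Laplace transform in the $m_e^2$. Raising the powers shows that all its derivatives vanish at one point, so it vanishes identically. This gives Eq. (4) for $\alpha_e>0$, and by analyticity for all complex combinations $A$ of the $x_e$ with ${\rm Re}\,A$ positive definite. The same argument applies to the derivative of Eq. (5) at $\epsilon=0$.

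A *minor* of a graph is obtained by deleting and contracting lines. The *Wagner graph* is the octagon with its four long diagonals. In the next two sections we prove the following statements.

**Result 1.** *If $\Gamma$ has neither the cube nor the Wagner graph as a minor, then Eq. (16) below defines a weight for ${\rm Re}\,\epsilon<1/5$. It depends only on the $x_e$, is holomorphic in $\epsilon$, is positive for real $\epsilon$, and equals one at $\epsilon=0$. Moreover, $|W_\epsilon|\le C(\epsilon)\,W_{{\rm Re}\,\epsilon}$ with $C$ locally bounded.*

**Result 2.** *If $\Gamma$ has one of these minors, no tempered distribution on $\mathbb R^{3L}$ satisfies Eq. (4) for any $\epsilon$ with $2\epsilon\notin\{0,1,2,\dots\}$. Nor does any satisfy the first derivative of Eq. (4) at $\epsilon=0$.*

Both graphs have eight vertices. Hence Result 1 covers every skeleton with $L\le4$, and all but two skeletons with $L=5$.

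## 3. Four-dimensional realization of the loop measure

### 3.1 Circle, sunset and tetrahedron

For these three skeletons, with $L=1,2,3$, the $x_e$ determine the whole Gram matrix $G_{ij}=\boldsymbol\ell_i\cdot\boldsymbol\ell_j$. We use the Wishart integral [21], valid for ${\rm Re}\,s>(L-1)/2$:

$$
\int_{G>0}dG\,(\det G)^{s-\frac{L+1}2}e^{-{\rm tr}AG}=\Gamma_L(s)(\det A)^{-s},\qquad
\Gamma_L(s)=\pi^{\frac{L(L-1)}4}\prod_{j=0}^{L-1}\Gamma\big(s-\tfrac j2\big). \tag{6}
$$

By uniqueness of the Laplace transform, the case $s=3/2$ gives the image of the three-dimensional measure under $\boldsymbol\ell\mapsto G$. Comparing it with the case $s=3/2-\epsilon$, we find

$$
W_\epsilon=\bar\mu^{2L\epsilon}\,\frac{\Gamma_L(3/2)}{\Gamma_L(3/2-\epsilon)}\,(\det G)^{-\epsilon},\qquad {\rm Re}\,\epsilon<\tfrac{4-L}2 . \tag{7}
$$

This has all the properties in Result 1. For $L=1$ it is the measure of Ref. [7] after the angular integration.

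### 3.2 The non-planar four-loop skeleton

Eq. (7) has no analogue at four loops, because the Gram determinant of four three-vectors vanishes. Consider the complete bipartite graph $K_{3,3}$. Its nine momenta form an array whose rows and columns sum to zero:

$$
\begin{pmatrix}
\boldsymbol\ell_1&\boldsymbol\ell_2&-\boldsymbol\ell_1-\boldsymbol\ell_2\\
\boldsymbol\ell_3&\boldsymbol\ell_4&-\boldsymbol\ell_3-\boldsymbol\ell_4\\
-\boldsymbol\ell_1-\boldsymbol\ell_3&-\boldsymbol\ell_2-\boldsymbol\ell_4&\boldsymbol\ell_1+\boldsymbol\ell_2+\boldsymbol\ell_3+\boldsymbol\ell_4
\end{pmatrix}.
$$

The $x_e$ fix all the entries of $G$ except for the combination $G_{14}-G_{23}$. The matrices with given $x$ therefore form a line $G+zZ$, where $Z_{14}=Z_{41}=1$, $Z_{23}=Z_{32}=-1$, and the other entries of $Z$ vanish.

The matrix $Z$ has signature $(2,2)$ and unit determinant. If the line meets the positive definite cone, the monic quartic $P(z)=\det(G+zZ)$ thus has real roots $z_1\le z_2<z_3\le z_4$. The line lies in the cone exactly for $z_2<z<z_3$. The roots are distinct for almost all such $x$, since the discriminant is a polynomial in $x$ that is non-zero for generic diagonal $G$.

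Write $dG=dx\,dz$. For ${\rm Re}\,\epsilon<0$, Eq. (6) gives

$$
\int dx\,\rho_\epsilon(x)\,e^{-A}=(\det A)^{-3/2+\epsilon},\qquad
\rho_\epsilon=\frac1{\Gamma_4(3/2-\epsilon)}\int_{z_2}^{z_3}dz\,P(z)^{-1-\epsilon}, \tag{8}
$$

with $\rho_\epsilon=0$ when the line misses the cone. We must continue Eq. (8) past $\epsilon=0$ without losing absolute convergence. Take the parametrization

$$
z=\frac{z_2+z_3}2+h\tau,\qquad h=\frac{z_3-z_2}2,\qquad
a=1+\frac{z_2-z_1}{h},\qquad b=1+\frac{z_4-z_3}{h}. \tag{9}
$$

Then $a,b>1$ and $P=h^4(1-\tau^2)R(\tau)$, where $R=(a+\tau)(b-\tau)$. For smooth $\varphi$ and ${\rm Re}\,\epsilon<0$, integrating the derivative of $\tau(1-\tau^2)^{-\epsilon}\varphi$ gives

$$
-2\epsilon\int_{-1}^1d\tau\,(1-\tau^2)^{-1-\epsilon}\varphi=\int_{-1}^1d\tau\,(1-\tau^2)^{-\epsilon}\big[(1-2\epsilon)\varphi+\tau\varphi'\big].
$$

With $\varphi=R^{-1-\epsilon}$, we obtain $\rho_\epsilon=h^{-3-4\epsilon}J_\epsilon/g(\epsilon)$, where

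$$
\begin{aligned}
J_\epsilon&=\int_{-1}^1d\tau\,(1-\tau^2)^{-\epsilon}R^{-1-\epsilon}\Big[\frac{1-5\epsilon}2+(1+\epsilon)K\Big],\qquad
K=\frac12+\frac{\tau}{b-\tau}-\frac{\tau}{a+\tau},\\
g(\epsilon)&=2\pi^3\,\Gamma(\tfrac32-\epsilon)\,\Gamma(\tfrac12-\epsilon)\,\Gamma(1-\epsilon)^2 .
\end{aligned} \tag{10}
$$

This expression is holomorphic for ${\rm Re}\,\epsilon<1/2$.

For either sign of $\tau$, one of the two $\tau$-dependent terms in $K$ is non-negative and the other is at least $-1/2$. Hence $K\ge0$, and $\rho_\epsilon>0$ for $-1<\epsilon<1/5$. Bounding the two terms in the bracket separately gives $|\rho_\epsilon|\le C(\epsilon)\rho_{{\rm Re}\,\epsilon}$ on the corresponding strip. For ${\rm Re}\,\epsilon<0$, positivity at real $\epsilon$ and the same bound follow directly from Eq. (8).

It remains to prove integrability in $x$. Define

$$
M_j(\epsilon)=\int dx\,d\tau\;e^{-A}\,h^{-3}R^{-1}K^j\,P^{-\epsilon},\qquad j=0,1 .
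$$

For $-1<\epsilon<0$, Eq. (8) reads

$$
\frac{M_0(\epsilon)}{2(1+\epsilon)}+\frac{M_1(\epsilon)}{1-5\epsilon}
=\frac{g(\epsilon)\,(\det A)^{-3/2+\epsilon}}{(1+\epsilon)(1-5\epsilon)} . \tag{11}
$$

We also have

$$
\frac1{1+\epsilon}=\int_1^\infty y^{-\epsilon-2}\,dy,\qquad \frac1{1-5\epsilon}=\frac15\int_0^1y^{-\epsilon-4/5}\,dy .
$$

The left-hand side of Eq. (11) is therefore of the form $\int y^{-\epsilon}dm(y)$, with $m$ a positive measure. By Landau's theorem [22], a finite endpoint of the real interval of convergence of such an integral is a singular point of the function it defines. The right-hand side is regular for $-1<\epsilon<1/5$. Thus $M_0$ and $M_1$ converge on this whole interval, and the first identity in Eq. (8) holds for all ${\rm Re}\,\epsilon<1/5$.

At $\epsilon=0$, this identity shows that $(4\pi)^{-6}\rho_0\,dx$ is the image of the three-dimensional measure. Consequently,

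$$
W_\epsilon^{K_{3,3}}=\bar\mu^{8\epsilon}\,\frac{\rho_\epsilon}{\rho_0}
=\bar\mu^{8\epsilon}\,\frac{g(0)}{g(\epsilon)}\,h^{-4\epsilon}\,\frac{J_\epsilon}{J_0} \tag{12}
$$

is a weight with all the properties in Result 1. By Eq. (10), the Taylor coefficients of $J_\epsilon$ are multiple polylogarithms with rational prefactors. Partial fractions in Eq. (8) give the first two:

$$
J_\epsilon=\sum_\pm\frac{1-\epsilon\log\big(4R(\pm1)\big)}{R(\pm1)}
+\frac{2\epsilon}{a+b}\sum_{c=a,b}\frac1{c^2-1}\log\frac{c+1}{c-1}+O(\epsilon^2). \tag{13}
$$

### 3.3 Arbitrary number of loops

Suppose that $\Gamma$ has a cut of two lines, or a cut of three lines with more than one vertex on each side. Both sides are connected, because $\Gamma$ is bridgeless. Contracting either side to a point, and suppressing that point if it is two-valent, gives two smaller skeletons $\Gamma_1$ and $\Gamma_2$. Both are minors of $\Gamma$.

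Choose a spanning tree made of a tree on each side and one cut line. The loop momenta then split as $(\mathbf k,\boldsymbol\ell^{(1)},\boldsymbol\ell^{(2)})$. Here $\mathbf k$ stands for the $r=1$ or $2$ independent momenta through the cut, and $(\mathbf k,\boldsymbol\ell^{(i)})$ are the $L_i$ loop momenta of $\Gamma_i$. Let $W^{\rm cut}_\epsilon(\mathbf k)$ be Eq. (7) with $L=r$. If both $\Gamma_i$ have weights as in Result 1, we claim that

$$
W_\epsilon^\Gamma=\frac{W_\epsilon^{\Gamma_1}\,W_\epsilon^{\Gamma_2}}{W_\epsilon^{\rm cut}} \tag{14}
$$

is such a weight for $\Gamma$.

Take $\epsilon$ real and set $N=(4\pi)^{-3/2}\bar\mu^{2\epsilon}$. Write a positive definite $A\in S_\Gamma$ as $A_1+A_2$, with $A_i\in S_{\Gamma_i}$. The restriction $A_i'$ of $A_i$ to $\mathbf k=0$ is positive definite. Let $\tilde A_i(\mathbf k)$ be its Schur complement in $A_i$. Then, for almost every $\mathbf k$,

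$$
\big\langle W_\epsilon^{\Gamma_i}e^{-A_i}\big\rangle_{\boldsymbol\ell^{(i)}}
=N^{L_i-r}(\det A_i')^{-3/2+\epsilon}\;W_\epsilon^{\rm cut}(\mathbf k)\,e^{-\tilde A_i(\mathbf k)} . \tag{15}
$$

To see this, note that the squared momenta of the cut lines span all quadratic forms $B(\mathbf k)$, so that $B\in S_{\Gamma_i}$. Multiply both sides by $e^{-B}$, with $\tilde A_i+B$ positive definite, and integrate over $\mathbf k$. By Eq. (4), both give $N^{L_i}[\det A_i'\,\det(\tilde A_i+B)]^{-3/2+\epsilon}$. Both sides of Eq. (15) are $O(3)$ invariant, and so are functions of the Gram matrix of $\mathbf k$. Uniqueness of the Laplace transform shows that they agree.

Now insert Eq. (15) for $i=1,2$ in $\langle W^\Gamma_\epsilon e^{-A}\rangle$ and integrate over $\mathbf k$. Since $L=L_1+L_2-r$ and $\det A=\det A_1'\det A_2'\det(\tilde A_1+\tilde A_2)$, we obtain Eq. (4). The bound for complex $\epsilon$ is inherited, because $|W^{\rm cut}_\epsilon|$ is a non-vanishing continuous function of $\epsilon$ times $W^{\rm cut}_{{\rm Re}\,\epsilon}$. Eq. (4) then extends to complex $\epsilon$ by analyticity.

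We repeat the splitting until no such cut is left, and call the final skeletons *blocks*. A block with at most six vertices is the sunset, the tetrahedron or $K_{3,3}$. A larger block is a cyclically 4-edge-connected trivalent graph. By Wormald's theorem [23] (see also Ref. [24]), every such graph with at least eight vertices is obtained from the cube or the Wagner graph by repeatedly subdividing two lines and joining the new vertices. It therefore has one of them as a minor.

Under the hypothesis of Result 1, only the three small blocks can occur. Hence

$$
W_\epsilon^\Gamma=\prod_{\rm blocks}W_\epsilon^{\rm block}\Big/\prod_{\rm cuts}W_\epsilon^{\rm cut}, \tag{16}
$$

with the factors given by Eqs. (7) and (12). This proves Result 1. The formula applies at any loop order to skeletons built from these blocks by propagator and vertex insertions, including all chains, rainbows and planar ladders.

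## 4. The obstruction at five loops

The idea is that an excluded skeleton can resolve all ten scalar products of four loop momenta, while in three dimensions these products obey $\det G=0$.

### 4.1 Reduction to four unconstrained momenta

For two linear spaces of quadratic forms in $L$ variables, write $S\succ S'$ if there are invertible changes of variables $g_t$ and linear maps $A_t:S'\to S$ such that

$$
A_t(Y)\circ g_t\to Y\quad(t\to\infty)\qquad\text{for all }Y\in S' .
$$

This holds when $S'\subset S$. The relation is transitive, by a diagonal sequence. It is preserved when the squares of new variables are added to both spaces.

If $\mathbf v$ is a non-zero combination of the loop momenta and $\mathbf v^2\in S$, then

$$
S\succ S|_{\mathbf v=0}\oplus\mathbb R\,\mathbf v^2 . \tag{17}
$$

Indeed, take $\mathbf v$ as the last variable and let $g_t$ divide it by $t$. Choose a linear map $\sigma$ into $S$ with $\sigma(Y)|_{\mathbf v=0}=Y$, and put $A_t(Y+\beta\mathbf v^2)=\sigma(Y)+\beta t^2\mathbf v^2$.

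A connected minor is reached by contracting lines that are not self-loops and deleting lines that are not bridges. A contraction replaces $S_\Gamma$ by a subspace, and a deletion is Eq. (17) with $\mathbf v=\mathbf q_e$.

We now apply Eq. (17) once more to each excluded graph. We use the fact that $\mathbf v^2\in S$ whenever $\mathbf v$ is a combination of the momenta at one trivalent vertex.

**Cube.** Assign dual variables $\mathbf y_{\pm1},\mathbf y_{\pm2},\mathbf y_{\pm3}$ to the faces. The lines carry $\mathbf y_i-\mathbf y_j$ with $j\ne\pm i$. Take $\mathbf v=\mathbf y_1+\mathbf y_2-2\mathbf y_3$. On $\mathbf v=0$, the ten squared distances among $\mathbf y_1,\mathbf y_2,\mathbf y_{-1},\mathbf y_{-2},\mathbf y_{-3}$ span all forms in the four remaining variables. Eight of them are squared line momenta. The other two follow from

$$
(\mathbf y_1-\mathbf y_{-1})^2=2(\mathbf y_3-\mathbf y_{-1})^2+\tfrac12(\mathbf y_1-\mathbf y_2)^2-(\mathbf y_2-\mathbf y_{-1})^2
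$$

and the same identity with $1\leftrightarrow2$.

**Wagner graph.** The sides of the octagon carry, in order, $\mathbf c+\mathbf u_1,\dots,\mathbf c+\mathbf u_4,\mathbf c-\mathbf u_1,\dots,\mathbf c-\mathbf u_4$. The diagonals carry $\mathbf u_1-\mathbf u_2$, $\mathbf u_2-\mathbf u_3$, $\mathbf u_3-\mathbf u_4$ and $\mathbf u_4+\mathbf u_1$. Thus $S$ contains $\mathbf c\cdot\mathbf u_i$ and $\mathbf c^2+\mathbf u_i^2$.

Take $\mathbf v=2\mathbf c+\mathbf u_1+\mathbf u_2$. On $\mathbf v=0$ we have $\mathbf c^2=-(\mathbf c\cdot\mathbf u_1+\mathbf c\cdot\mathbf u_2)/2$, which gives every $\mathbf u_i^2$. The diagonals then give the four products of cyclically consecutive $\mathbf u_i$. Finally, $\mathbf c\cdot\mathbf u_3$ and $\mathbf c\cdot\mathbf u_4$ give $\mathbf u_1\cdot\mathbf u_3$ and $\mathbf u_2\cdot\mathbf u_4$.

In both cases $S|_{\mathbf v=0}$ contains every form in four variables. Any $\Gamma$ with one of these minors therefore satisfies

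$$
S_\Gamma\succ\big\{B\oplus\beta\,\mathbb 1_{L-4}:\ B\text{ a symmetric }4\times4\text{ matrix},\ \beta\in\mathbb R\big\}. \tag{18}
$$

### 4.2 Absence of a weight

Suppose that Result 2 fails. After a rescaling and, in the second case, the addition of a constant, there is a tempered distribution $w$ with

$$
\langle w\,e^{-A}\rangle=\Phi(\det A),\qquad \Phi(u)=u^{-s}\quad\text{or}\quad\Phi(u)=u^{-3/2}\log u, \tag{19}
$$

where $s=3/2-\epsilon$. By analyticity, this holds for complex $A$ with ${\rm Re}\,A$ positive definite.

Let $\tilde A_t(B,\beta)=A_t(B\oplus\beta\,\mathbb 1)\circ g_t$ be the forms supplied by Eq. (18). Changing variables in $w$, again up to a factor and an additive constant, gives distributions $w_t$ that satisfy Eq. (19) for $A=\tilde A_t$. Write

$$
\tilde A_t(B,\beta)={\rm tr}\,BX_t(\boldsymbol\ell)+\beta\,y_t(\boldsymbol\ell).
$$

As $t\to\infty$, $X_t$ tends to the Gram matrix of $\boldsymbol\ell_1,\dots,\boldsymbol\ell_4$, and $y_t$ tends to $\sum_{i>4}\boldsymbol\ell_i^2$, uniformly on bounded sets. For large $t$ we also have ${\rm tr}X_t+y_t\ge\frac12\sum_i\boldsymbol\ell_i^2$.

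Let $\phi(X,y)$ be smooth, with compact support contained in $\det X\ne0$. The last inequality confines the support of $\phi(X_t,y_t)$ to a fixed ball. On this ball, $X_t$ converges uniformly to matrices of rank at most three. Hence $\phi(X_t,y_t)$ vanishes identically for large $t$.

By Fourier inversion there is a Schwartz function $\psi$ such that

$$
\phi(X,y)=\int dB\,d\beta\;\psi(B,\beta)\,e^{-{\rm tr}(1+iB)X-(1+i\beta)y}.
$$

Applying $w_t$, we obtain $\int\psi\;\Phi\big(\det\tilde A_t(1+iB,1+i\beta)\big)=0$. The real part of this matrix is at least $1/2$, so $\Phi$ is polynomially bounded in $B$ and $\beta$, uniformly in $t$. Dominated convergence gives

$$
\int dB\,d\beta\;\psi(B,\beta)\,\Phi\big((1+i\beta)^{L-4}\det(1+iB)\big)=0 . \tag{20}
$$

Thus the Fourier transform of the function multiplying $\psi$ is a tempered distribution supported on $\det X=0$. It has finite order, so it is annihilated by $(\det X)^n$ for some $n\ge1$ [25]. Transforming back and setting $\beta=0$, we conclude that $(\det\partial_B)^n\,\Phi(\det B)=0$. Here $\partial_B$ has the usual factor $1/2$ off the diagonal.

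On the other hand, differentiating Eq. (6) and continuing in $s$ gives Cayley's identity,

$$
(\det\partial_B)^n(\det B)^{-s}=(\det B)^{-s-n}\prod_{j=0}^{n-1}(s+j)(s+j-\tfrac12)(s+j-1)(s+j-\tfrac32). \tag{21}
$$

The product can vanish only if $2s$ is an integer not exceeding three, that is, if $2\epsilon\in\{0,1,2,\dots\}$. This excludes the first case of Eq. (19). At $s=3/2$ the zero is simple, so the $s$-derivative of Eq. (21) does not vanish there. This excludes the second case and proves Result 2.

## 5. Photon and electron self-energies in QED

The scalar functions $\Pi$, $\Sigma_V$ and $\Sigma_S$ are extracted by the usual contractions and traces, with the Dirac algebra done in $d$ dimensions. Each diagram becomes an integral with a polynomial numerator, and we drop those that are scaleless. In this section the skeleton is assumed to satisfy the hypothesis of Result 1, as it always does for $L\le4$.

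### 5.1 Low-energy region

For sufficiently negative $\epsilon$, the $(d-1)$-dimensional measure is the Gram measure of Eq. (6). By Eq. (4), its image in the variables $x_e$ has the same Laplace transform as the image of the weighted three-dimensional measure. The two images coincide, so any cut on the on-shell energies can be inserted in Eq. (5). In particular,

$$
I_\nu(\epsilon;E_e\le\omega)=\Big\langle W_\epsilon\,f_\nu\prod_e\theta(\omega-E_e)\Big\rangle . \tag{22}
$$

For massive lines, this continues to all ${\rm Re}\,\epsilon<1/5$. With massless lines, it continues as long as the right-hand side is infrared convergent. Eq. (22) is the multi-loop form of the low-energy representation of Ref. [7].

### 5.2 Complete integration domain

We use two published facts.

1. A polynomial numerator can be replaced by a finite sum of scalar integrals on the same graph, with raised powers and in dimensions $d+2k$, $k\ge0$ [18].
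2. In Euclidean kinematics, each such integral is a finite sum of integrals of the same kind whose projective Feynman-parameter integrals converge absolutely near $\epsilon=0$ [19,20].

The coefficients are rational in $\epsilon$ and polynomial in $Q^2$ and the masses. They are generated by differentiations and partial integrations, without evaluating any integral.

An overall divergence may remain in the factor $\Gamma(\Omega)$ of the Feynman-parameter representation, where $\Omega=\sum_e\nu_e-L(2+k-\epsilon)$. To remove it, write

$$
\Gamma(\Omega)\,\mathcal F^{-\Omega}=\Omega^{-1}\,\Gamma(\Omega+1)\,\mathcal F\cdot\mathcal F^{-\Omega-1}
$$

and expand the first $\mathcal F$ in monomials. Each monomial has degree $L+1$ and gives an integral with $k$ and $\Omega$ increased by one. Its projective integral still converges, because $\mathcal F$ has positive coefficients. We repeat this until $\Omega>0$ at $\epsilon=0$.

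The contribution of a diagram to any of the scalar functions is then

$$
D(\epsilon)=\sum_jr_j(\epsilon)\,I_{\nu_j}(\epsilon-k_j), \tag{23}
$$

with $r_j$ rational, and with Eq. (3) convergent for every term near $\epsilon=0$. Since Result 1 holds on a whole half-plane, it also supplies the weights in the shifted dimensions.

By Eq. (5) and the bound in Result 1, $\langle|W_{\epsilon-k_j}|f_{\nu_j}\rangle$ is bounded on a complex disc around $\epsilon=0$. Cauchy's formula and Fubini's theorem then show that every Taylor coefficient of the integrand is absolutely integrable, and that the expansion commutes with the integral.

The restriction to $Q^2>0$ can be lifted. For $Q^2=|Q^2|e^{i\vartheta}$ with $|\vartheta|<\pi$, the rotation $\alpha_e\to e^{-i\vartheta/2}\alpha_e$ in Eq. (2) gives

$$
|f_\nu(Q^2)|\le\big(\cos\tfrac\vartheta2\big)^{L/2-\sum_e\nu_e}\,f_\nu(|Q^2|).
$$

Absolute convergence and analyticity thus extend to the cut plane, and time-like momenta are reached as boundary values. We have proved the following.

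**Result 3.** *Let the skeleton have neither the cube nor the Wagner graph as a minor. For arbitrary masses, any linear covariant gauge and $p^2\notin[0,\infty)$, the coefficient of $\epsilon^n$ in the diagram is*

$$
[\epsilon^n]\,D=\int\prod_{i=1}^L\frac{d^3\boldsymbol\ell_i}{(2\pi)^3}\;[\epsilon^n]\sum_jr_j(\epsilon)\,W_{\epsilon-k_j}\,f_{\nu_j}, \tag{24}
$$

*and this integral converges absolutely for every $n$.*

The $\overline{\rm MS}$ constants $Z_2$, $Z_3$ and $Z_m$ are fixed recursively by the poles of the self-energies, and $Z_e=Z_3^{-1/2}$. A renormalized self-energy at order $L$ is therefore a sum of products of coefficients of the form (24), including diagrams with counter-term insertions. The loop numbers in each product add up to $L$. For $L\le4$, the renormalized photon and electron self-energies are thus single absolutely convergent integrals over $\mathbb R^{3L}$.

This argument cannot be continued to all five-loop diagrams. The cube and the Wagner graph both have a cycle through all their vertices. Taking it as the electron loop and attaching two external photons produces quenched diagrams to which Result 2 applies.

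### 5.3 Comparison with known results

For the massless one-loop bubble $I_{11}$, we have $f=1/[E(4E^2+Q^2)]$ and

$$
W_\epsilon=1+\epsilon\Big(2+\log\frac{\mu^2}{4E^2}\Big)+O(\epsilon^2).
$$

The scaling relation $I_{11}=-\epsilon^{-1}Q^2\,\partial I_{11}/\partial Q^2$ extracts the pole. With $u=4E^2/Q^2$,

$$
I_{11}=\frac1{16\pi^2}\int_0^\infty\frac{du}{(1+u)^2}\Big[\frac1\epsilon+2+\log\frac{\mu^2}{uQ^2}\Big]+O(\epsilon)
=\frac1{16\pi^2}\Big[\frac1\epsilon+2+\log\frac{\mu^2}{Q^2}\Big]+O(\epsilon). \tag{25}
$$

The photon function $\Pi=-4e_0^2\,(1-\epsilon)\,I_{11}/(3-2\epsilon)$ then equals the sum of the two regions of Ref. [7], including the constant $5/3$.

For the massless two-loop sunset, put $\Lambda=E_1+E_2+E_3$ and $\eta_i=1-2E_i/\Lambda$, so that $\sum_i\eta_i=1$. Then $f=\Lambda/[4E_1E_2E_3(\Lambda^2+Q^2)]$, and Heron's formula gives $\det G=\Lambda^4\eta_1\eta_2\eta_3/4$. The integrals over $\Lambda$ and the $\eta_i$ factorize. For $1/2<\epsilon<1$, where they converge and Eq. (7) is valid, we obtain

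$$
\langle W_\epsilon f\rangle=\frac{\bar\mu^{4\epsilon}(Q^2)^{1-2\epsilon}}{(4\pi)^4}\,\frac{\Gamma(1-\epsilon)^3\,\Gamma(2\epsilon-1)}{\Gamma(3-3\epsilon)}, \tag{26}
$$

which is the known $d$-dimensional result.

## 6. Quark and gluon self-energies in QCD

Colour factors, ghosts and the three-gluon vertex only change the numerators. A vertex of valence four or more is split by moving two of its lines to a new vertex, joined to the old one by a line without a propagator. If the old vertex separates the graph into pieces, we take the two lines from different pieces, so that no bridge is created.

Repeating this gives a trivalent skeleton with the same number of loops. Eq. (4) holds for all positive definite $A\in S_\Gamma$, so it still applies when the auxiliary lines have $\alpha_e=0$. Result 3 therefore holds for every diagram with at least one admissible splitting. This includes all quark, gluon and ghost self-energy diagrams through four loops.

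The coupling renormalization follows from the self-energy of a background gluon [26], which is covered in the same way. Hence the $\overline{\rm MS}$ self-energies of QCD through four loops are also absolutely convergent integrals over $\mathbb R^{3L}$.

There are two further consequences. First, the derivation of Result 3 applies to massive vacuum integrals, for which $\mathcal V=0$. Through four loops, the integrated counter-terms of Ref. [10] are therefore integrals over three-momenta, whatever the process.

Second, the $R^*$ operation expresses every $(L+1)$-loop $\overline{\rm MS}$ counter-term through Gamma functions and Laurent coefficients of massless two-point integrals with at most $L$ loops [27]. The five-loop renormalization constants of QED and QCD are thus determined by integrals of the form (24), in spite of Result 2.

## 7. Conclusions

We have shown that, for self-energies in their rest frame, DREG is equivalent to a weight on the physical LTD measure exactly when the trivalent skeleton has no cube or Wagner minor. The weight is a product of powers of Gram determinants and of one non-planar four-loop function. It gives a four-dimensional representation of all the poles and finite parts of the QED and QCD self-energies through four loops, and of infinite families of diagrams at higher orders.

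The obstruction concerns weights that serve a whole integral family. It does not forbid a special representation of a particular five-loop amplitude, and for diagrams with quartic vertices we have given only a sufficient condition. The sums in Eq. (23) can be long, and we have not studied their numerical efficiency.
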